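\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\qb[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand\LL{\mathcal{L}}
\newcommand\TT{\mathcal{T}}
\newcommand\sR{\mathsf{R}}
\newcommand\sF{\mathsf{F}}
\newcommand\bd{\mathbf{d}}
\newcommand\be{\mathbf{e}}
\newcommand\wt{\operatorname{wt}}

\title{The Combinatorics of Associated Askey--Wilson Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divided differences of the associated Askey--Wilson polynomials are shown to be generating functions for matchings weighted along a lattice path. One choice of path yields the ${}_{10}\phi_9$ double sum of Ismail and Rahman. The moments are expressed through a rank one deformation of the Matrix Ansatz and through tableaux of staircase shape, and their denominators are found exactly. A linear recurrence for the generalized moments is also given.

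\medskip\noindent
\emph{Key words:} associated Askey--Wilson polynomial; matching; Matrix Ansatz; tableau.

\noindent
\emph{Mathematics Subject Classification:} 05A15; 05A30; 33D45.
\end{abstract}

\section{Introduction}

Shifting the index in the three term recurrence of a family of orthogonal polynomials produces the associated family. In the Askey scheme this turns a single hypergeometric sum into a double sum. At the top of the scheme, Ismail and Rahman~\cite{IR} expanded the associated Askey--Wilson polynomials in the basis $(az,a/z;q)_k$, with ${}_{10}\phi_9$ series as coefficients.

The combinatorics of associated polynomials has been developed near the bottom of the scheme. Drake~\cite{Drake} treated the Hermite case. Kim and Stanton~\cite{KS} treated the Laguerre case, obtaining the double sum from marked permutations and the moments from permutation tableaux. In \cite[Section~6]{KS} they asked for three things in the Askey--Wilson case: another proof of the ${}_{10}\phi_9$ formula, a recurrence for the generalized moments, and a parametrization suited to the asymmetric simple exclusion process (ASEP). Without the association parameter much is known. There are tableau formulas for the moments~\cite{CW} and the mixed moments~\cite{CMW}, and there are path formulas for the coefficients~\cite{CJKK,CKK}.

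In this paper we treat the associated Askey--Wilson polynomials with all parameters free. The main result, Theorem~\ref{thm:main}, attaches to each lattice path a weight on matchings whose generating function is a divided difference of the polynomial. The zigzag path gives the coefficients of the monomials. The path with a single peak gives the double sum, Theorem~\ref{thm:double}, and the double sums of~\cite{KS} are limits of this case.

For the moments, we show in Theorem~\ref{thm:ansatz} that association amounts to adding a rank one term to the Matrix Ansatz of the ASEP. This gives a positive tableau formula, Theorem~\ref{thm:tab}, and the exact denominators of the moments, Theorem~\ref{thm:den}. The permutation tableau formula of~\cite{KS} is a special case. The recurrence for generalized moments is Theorem~\ref{thm:rec}. In Section~\ref{sec:remarks} we show that the positivity theorem of~\cite{CKK} does not survive association, so the ASEP parameters cannot serve for both the moments and the coefficients.

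\section{The associated Askey--Wilson polynomials}

Throughout, $a,b,c,d,t,q$ are indeterminates, and the notation for $q$-series is that of~\cite{GR}. Put
\begin{gather*}
s=abcdt^2/q,\qquad (u_1,u_2,u_3,u_4)=(abt,\,act,\,adt,\,abcdt/q),\qquad v_i=s/u_i,\\
F(Z)=\prod_{i=1}^4(1-u_iZ),\qquad R(Z)=a^2\prod_{i=1}^4(1-v_iZ),\qquad \pi_p=(1-sq^{p-1})(1-sq^p).
\end{gather*}
Since $u_1u_2u_3u_4=qa^2s^2$, we have the reflection formula
\begin{equation}\label{eq:refl}
qZ_1^2R(Z_2)=Z_2^2F(Z_1)\qquad\text{whenever}\quad sZ_1Z_2=1.
\end{equation}

\begin{defn}
Let $A_n=F(q^n)/\pi_{2n+1}$ and $C_n=R(q^n)/\pi_{2n}$. The Model~I \emph{associated Askey--Wilson polynomials} are defined by $P_{-1}=0$, $P_0=1$ and
\[
P_{n+1}(x)=(x-b_n)P_n(x)-\lambda_nP_{n-1}(x),\qquad
b_n=a+\frac1a-\frac{A_n+C_n}{a},\qquad \lambda_n=\frac{A_{n-1}C_n}{a^2}.
\]
The Model~II polynomials are defined in the same way with $C_0$ replaced by $0$.
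\end{defn}

For $t=1$ both models are the monic Askey--Wilson polynomials in $x=z+1/z$, and $t=q^\nu$ replaces $n$ by $n+\nu$. We treat the models together, writing $\epsilon=0$ for Model~I and $\epsilon=1$ for Model~II. Put $y=ax-1-a^2$ and $Q_n(y)=a^nP_n(x)$, so that
\begin{equation}\label{eq:Q}
Q_{n+1}=(y+A_n+C_n)Q_n-A_{n-1}C_nQ_{n-1}.
\end{equation}
For $h\in\mathbb Z$ let $\eta_h=q^{-h}+a^2q^h-1-a^2$, the value of $y$ at $z=aq^h$. Then $\eta_0=0$ and
\[
(y-\eta_0)\cdots(y-\eta_{k-1})=(-1)^kq^{-\binom k2}(az,a/z;q)_k .
\]
We shall derive the following double sum by counting matchings.

\begin{thm}\label{thm:double}
We have $Q_n(y)=\sum_{k=0}^n c_{n,k}\,(y-\eta_0)\cdots(y-\eta_{k-1})$, where
\begin{multline*}
(sq^{\epsilon-1};q)_{2n+1-\epsilon}\;c_{n,k}
=\sum_{j=0}^{n-k}a^{2j}q^{\epsilon j-k(n-k-j)}\qb{k+j-\epsilon}{j}\qb{n-j}{k}\\
\times(sq^{j+\epsilon-1};q)_{k-\epsilon}\,(1-sq^{k+2j-1})\,(sq^{n+j};q)_k
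\prod_{i=1}^4(v_i;q)_j\,(u_iq^{k+j};q)_{n-k-j}.
\end{multline*}
For $\epsilon=1$ and $k=0$ we read $\qb{j-1}{j}=\delta_{j,0}$ and $(s;q)_{-1}=1/(1-s/q)$.
\end{thm}

The sum over $j$ is a multiple of the very-well-poised series
\[
{}_{10}W_9\big(sq^{k-1};v_1,v_2,v_3,v_4,q^{k+1-\epsilon},sq^{n+k},q^{k-n};q,a^2q^\epsilon\big),
\]
terminated at $j=n-k$. Explicit formulas for both models are due to Ismail and Rahman, and the case $\epsilon=0$ is \cite[(4.15)]{IR}. What is new is Theorem~\ref{thm:main} below, of which this is one case. It needs two definitions.

\begin{defn}
A \emph{profile of order $k$} is a lattice path from height $\epsilon$ to height $0$ with $k+1$ falls $\sF$ and $k+1-\epsilon$ rises $\sR$, each of unit height. It may go below $0$. Its steps are numbered $\epsilon,\dots,2k+1$. The \emph{level} of a step is the lower of the two heights that it joins.
\end{defn}

\begin{defn}
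Let $w$ be a profile of order $k$. Consider a matching of the path graph on $\epsilon,\epsilon+1,\dots,2n$ with $n-k$ edges, called \emph{dimers}. Its $2k+1-\epsilon$ unmatched vertices separate the dimers into possibly empty \emph{runs}, which we number $\epsilon,\dots,2k+1$ from the left. Suppose that the dimer $\{p,p+1\}$ lies in run $r$, and that step $r$ of $w$ has level $h$. The weight of the dimer is
\[
\rho_h(p)=\frac{q^{h}R(q^{(p-h)/2})}{\pi_p}\quad\text{if step $r$ is a rise},\qquad
\varphi_h(p)=\frac{q^{-h}F(q^{(p+h-1)/2})}{\pi_p}\quad\text{if it is a fall}.
\]
Let $M_n(w)$ be the sum, over all such matchings, of the product of the weights of the dimers.
\end{defn}

The exponents of $q$ here are integers, because $p$, $r$ and the height before step $r$ have the same parity. Note that $\rho_0(2m)=C_m$ and $\varphi_0(2m+1)=A_m$.

\begin{exam}
Let $\epsilon=0$, $n=4$ and $k=1$. The dimers $\{0,1\}$, $\{3,4\}$, $\{7,8\}$ lie in runs $0$, $1$, $3$. For $w=\sR\sF\sR\sF$ this matching has weight $C_0A_1A_3$. For $w=\sR\sR\sF\sF$ it has weight $qR(1)R(q)F(q^3)/(\pi_0\pi_3\pi_7)$.
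\end{exam}

Write $f[y_0,\dots,y_k]$ for the divided difference of a polynomial $f$, repeated nodes being allowed. It is symmetric in the nodes, it equals the coefficient of $y^k$ when all nodes are $0$, and
\begin{equation}\label{eq:dd}
f[\dots,y']-f[\dots,y'']=(y'-y'')\,f[\dots,y',y''].
\end{equation}

\begin{thm}\label{thm:main}
Let $w$ be a profile of order $k$ whose falls have levels $h_0,\dots,h_k$. Then for all $n\ge0$,
\[
M_n(w)=Q_n[\eta_{h_0},\dots,\eta_{h_k}].
\]
\end{thm}

The proof turns peaks into valleys one at a time. It rests on the next lemma, which is a form of the classical factorization of the Askey--Wilson operator into first order operators; compare~\cite{KM}. We adjoin $q^{1/2}$, so that $\rho_h(p)$ and $\varphi_h(p)$ are defined for all integers $h$ and $p$.

\begin{lem}\label{lem:local}
For all integers $h$ and $p$,
\begin{align}
\varphi_h(p)\,\rho_h(p+1)&=\rho_{h-1}(p)\,\varphi_{h-1}(p+1),\label{eq:loc1}\\
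\rho_h(p)+\varphi_h(p+1)-\eta_h&=\varphi_{h-1}(p)+\rho_{h-1}(p+1)-\eta_{h-1}.\label{eq:loc2}
\end{align}
\end{lem}

\begin{proof}
Both sides of \eqref{eq:loc1} equal $F(q^{(p+h-1)/2})R(q^{(p-h+1)/2})/(\pi_p\pi_{p+1})$.

For \eqref{eq:loc2} put $Z=q^{(p+h)/2}$ and $\sigma=sq^{-h}Z^2$. We must show that
\[
\frac{q^hR(q^{-h}Z)-q^{1-h}F(Z/q)}{(1-\sigma/q)(1-\sigma)}
+\frac{q^{-h}F(Z)-q^{h-1}R(q^{1-h}Z)}{(1-\sigma)(1-q\sigma)}=\eta_h-\eta_{h-1}.
\]
Regard $Z$ as a variable. By \eqref{eq:refl}, the first numerator vanishes when $\sigma=q$, and the second vanishes when $\sigma=1/q$. When $\sigma=1$, \eqref{eq:refl} gives
\[
q^hR(q^{-h}Z)=q^{-h-1}F(Z),\qquad q^{h-1}R(q^{1-h}Z)=q^{2-h}F(Z/q).
\]
The second numerator is then $q$ times the first, so the two residues cancel. Thus the left side has no poles. It is bounded at infinity, hence constant, and its value at $Z=0$ is $\eta_h-\eta_{h-1}$.
\end{proof}

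\begin{lem}\label{lem:swap}
Let $w'\sR\sF w''$ be a profile in which $w'$ ends at height $h$. Then
\[
M_n(w'\sR\sF w'')-M_n(w'\sF\sR w'')=(\eta_h-\eta_{h-1})\,M_n(w'\sR\sF\sF\sR w'').
\]
\end{lem}

\begin{proof}
We work in the ring of $\mathbb Z\times\mathbb Z$ matrices with finitely many nonzero diagonals below the main one. Let $H$ have entries $H_{p,p+1}=1$ and all others $0$, and regard $\rho_h$ and $\varphi_h$ as diagonal matrices. An unmatched vertex has transfer matrix $H$. Run $r$ has transfer matrix $\Omega_r=(1-\omega_rH^2)^{-1}$, where $\omega_r$ is the weight function of step $r$. Hence $M_n(w)$ is the $(\epsilon,2n+1)$ entry of $\Omega_\epsilon H\Omega_{\epsilon+1}H\cdots H\Omega_{2k+1}$.

The peak $\sR\sF$ and the valley $\sF\sR$ starting at height $h$ contribute the factors
\[
\Lambda=(1-\rho_hH^2)^{-1}H(1-\varphi_hH^2)^{-1},\qquad
V=(1-\varphi_{h-1}H^2)^{-1}H(1-\rho_{h-1}H^2)^{-1}.
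\]
The nonzero entries in row $p$ of $\Lambda^{-1}$ and $V^{-1}$ are as follows.
\[
\begin{array}{c|ccc}
\text{column}&p-1&p+1&p+3\\ \hline
\Lambda^{-1}&1&-\rho_h(p-1)-\varphi_h(p)&\varphi_h(p)\rho_h(p+1)\\
V^{-1}&1&-\varphi_{h-1}(p-1)-\rho_{h-1}(p)&\rho_{h-1}(p)\varphi_{h-1}(p+1)
\end{array}
\]
By Lemma~\ref{lem:local}, $V^{-1}-\Lambda^{-1}=(\eta_h-\eta_{h-1})H$. Therefore $\Lambda-V=(\eta_h-\eta_{h-1})\Lambda HV$, and $\Lambda HV$ is the factor contributed by $\sR\sF\sF\sR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $w$ be the zigzag profile, all of whose steps have level $0$. The dimers $\{2m,2m+1\}$ and $\{2m+1,2m+2\}$ then have weights $C_m$ and $A_m$. This is the familiar even-odd construction~\cite{Chi,KS}. Let $\Gamma_m$ be the generating function of all matchings of $0,\dots,m$ with these weights, where a matching with $i$ dimers has the extra factor $y^{\lceil m/2\rceil-i}$. Considering the last vertex gives
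\[
\Gamma_{2n+1}=y\Gamma_{2n}+C_n\Gamma_{2n-1},\qquad \Gamma_{2n+2}=\Gamma_{2n+1}+A_n\Gamma_{2n},\qquad \Gamma_{-1}=\Gamma_0=1.
\]
So $\Gamma_{2n}=Q_n$ by \eqref{eq:Q}. Deleting the vertex $0$ amounts to setting $C_0=0$, so the same argument covers $\epsilon=1$. Thus $M_n(w)$ is the coefficient of $y^k$ in $Q_n$, as required.

Now fix $n$ and use downward induction on $k$. For $k>n$ both sides vanish. In Lemma~\ref{lem:swap}, the fall of $\sR\sF$ has level $h$, the fall of $\sF\sR$ has level $h-1$, and $\sR\sF\sF\sR$ has one fall at each of these levels. By that lemma, \eqref{eq:dd} and the induction hypothesis, the difference $M_n(w)-Q_n[\eta_{h_0},\dots,\eta_{h_k}]$ does not change when an adjacent rise and fall of $w$ are exchanged. Such exchanges connect all profiles of order $k$, and the difference is $0$ for the zigzag.
\end{proof}

To obtain the double sum we need one product formula. For a matching, let $\operatorname{inv}$ be the number of pairs consisting of an unmatched vertex and a dimer to its right.

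\begin{lem}\label{lem:prod}
Summing over the matchings of $0,\dots,k+2j-1$ with $j$ dimers, we have
\[
G_{k,j}(s):=\sum q^{\operatorname{inv}}\prod_{m\ \mathrm{unmatched}}(1-sq^{m-1})=\qb{k+j}{j}(sq^{j-1};q)_k .
\]
\end{lem}

\begin{proof}
This is clear if $k=0$ or $j=0$. Otherwise the last vertex gives $G_{k,j}=(1-sq^{k+2j-2})G_{k-1,j}+q^kG_{k,j-1}$. The product satisfies the same recurrence, because
\[
(1-q^{k+j})(1-sq^{k+j-2})=(1-q^k)(1-sq^{k+2j-2})+q^k(1-q^j)(1-sq^{j-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
By Newton's interpolation formula and Theorem~\ref{thm:main},
\[
c_{n,k}=Q_n[\eta_0,\dots,\eta_k]=M_n(\sR^{k+1-\epsilon}\sF^{k+1}).
\]
If $\epsilon=1$ and $k=0$ there is one matching, of weight $A_0\cdots A_{n-1}$, and this agrees with the stated formula. Assume that we are not in this case.

A dimer in run $r$ with $i$ dimers to its left starts at $p=2i+r$. Its weight is $q^rR(q^i)/\pi_p$ if $r\le k$, and $q^{r-2k-1}F(q^{i+k})/\pi_p$ if $r>k$. Suppose that $j$ dimers lie in the runs $r\le k$, and put $l=n-k-j$. Wherever the dimers are, the factors $R$ and $F$ multiply to
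\[
a^{2j}\prod_{i=1}^4(v_i;q)_j\,(u_iq^{k+j};q)_l .
\]
The factors $1/\pi_p$ multiply to $\prod_{m\ \mathrm{unmatched}}(1-sq^{m-1})$ divided by $(sq^{\epsilon-1};q)_{2n+1-\epsilon}$.

The unmatched vertex between runs $k$ and $k+1$ is $k+2j$, and it contributes $1-sq^{k+2j-1}$. The matchings to its left and to its right are independent. With the powers of $q$ included, they contribute
\[
q^{\epsilon j}G_{k-\epsilon,j}(sq^\epsilon)\qquad\text{and}\qquad q^{-kl}G_{k,l}(sq^{k+2j+1}).
\]
Now apply Lemma~\ref{lem:prod} and sum over $j$.
\end{proof}

\begin{rem}\label{rem:limits}
Put $u_i=q^{x_i}$ and $s=q^S$, divide $y$ and all weights by $(1-q)^2$, and let $q\to1$. This gives the associated Wilson polynomials. Dividing by $x_3x_4$ and letting $x_3,x_4\to\infty$ gives the associated Jacobi polynomials of Wimp~\cite{Wimp}, with
\begin{equation}\label{eq:jac}
A_n=\frac{(n+x_1)(n+x_2)}{(2n+S)(2n+S+1)},\qquad C_n=\frac{(n+S-x_1)(n+S-x_2)}{(2n+S-1)(2n+S)} .
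\end{equation}
All nodes tend to $0$ in this limit, so every profile of order $k$ computes the coefficient of $y^k$. Finally put $x_1=X+1-\epsilon$ and $x_2=S-Y+1$, multiply by $S$, and let $S\to\infty$. In terms of ordinary shifted factorials, $c_{n,k}$ becomes
\[
\sum_{j=0}^{n-k}\binom{k+j-\epsilon}{j}\binom{n-j}{k}(Y-1)_j\,(X+1-\epsilon+k+j)_{n-k-j}.
\]
These are the ${}_3F_2$ sums of \cite[Theorems~2.2 and~2.4]{KS}.
\end{rem}

\section{Moments of associated Askey--Wilson polynomials}\label{sec:moments}

Let $\LL$ be the linear functional of Model~I, with $\LL(1)=1$. As usual for the ASEP, we consider the shifted moments
\[
\mu_N=\LL\left(\Big(\frac{2+x}{1-q}\Big)^N\right).
\]
Write $u=u_2$ and $v=v_2$, so that $uv=s$. Let $\hat F(Z)=F(Z)/(1-uZ)$ and $\hat R(Z)=R(Z)/(1-vZ)$, and put
\[
\hat A(Z)=\frac{\hat F(Z)}{(1-sZ^2)(1-qsZ^2)},\qquad \hat C(Z)=\frac{\hat R(Z)}{(1-sZ^2/q)(1-sZ^2)} .
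\]

\begin{defn}\label{def:par}
The \emph{associated ASEP parameters} are
\begin{gather*}
\alpha=\frac{1-q}{1+u+\zeta},\qquad \beta=\frac{1-q}{1+qv+\zeta'},\qquad \gamma=-u\alpha,\qquad \delta=-qv\beta,\\
\kappa=\frac{q(1-s/q^2)\hat A(1/q)\hat C(1)}{a^2(1-q)^2}
=\frac{q\prod_{i\ne2}(1-u_i/q)(1-v_i)}{(1-q)^2(1-s/q)^2(1-s)},
\end{gather*}
where $a\zeta=a^2+u-(1-s)\hat C(1)$ and $a\zeta'=1+qva^2-(1-qs)\hat A(1)+(1-q)v\hat C(1)$.
\end{defn}

At $t=1$ we have $\zeta=a+c$, $\zeta'=b+d$, $u=ac$ and $qv=bd$. So $\alpha,\beta,\gamma,\delta$ reduce to the usual ASEP parameters~\cite{USW,CW}, which are algebraically independent. Also $\kappa$ has a simple zero at $t=1$, coming from $1-v_4=1-t$. The Jacobian of $(a,b,c,d,t)\mapsto(\alpha,\beta,\gamma,\delta,\kappa)$ at $t=1$ is therefore block triangular and nonzero. Hence Definition~\ref{def:par} is a change of variables, and $\alpha,\beta,\gamma,\delta,\kappa,q$ may be treated as indeterminates.

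Let $\langle0|$ and $|0\rangle$ be the first unit row and column vectors.

\begin{thm}\label{thm:ansatz}
There are tridiagonal matrices $D$ and $E$, indexed by $n\ge0$, such that $\mu_N=\langle0|(D+E)^N|0\rangle$ for all $N$, and
\begin{equation}\label{eq:ansatz}
DE-qED=D+E+\kappa\,|0\rangle\langle0|,\qquad
\langle0|(\alpha E-\gamma D)=\langle0|,\qquad (\beta D-\delta E)|0\rangle=|0\rangle .
\end{equation}
\end{thm}

For $\kappa=0$ this is the Matrix Ansatz of Derrida, Evans, Hakim and Pasquier~\cite{DEHP}. Our matrices are, up to conjugation, those of Uchiyama, Sasamoto and Wadati~\cite{USW} with the index shifted. We verify the relations directly.

\begin{proof}
Let $\tau f(Z)=f(qZ)$, and define operators on rational functions of $Z$ by
\[
a\bd=1+\hat A\,(\tau-1)-vZ\hat C\,(\tau^{-1}-1),\qquad
a\be=a^2-uZ\hat A\,(\tau-1)+\hat C\,(\tau^{-1}-1).
\]
We claim that $\bd\be-q\be\bd=1-q$. The coefficients of $\tau^{2}$ and $\tau^{-2}$ on the left vanish by inspection.

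Let $d_0$ and $e_0$ be the coefficients of $\tau^0$ in $\bd$ and $\be$. The coefficient of $\tau$ in $\bd\be-q\be\bd$ is $\hat A/a$ times $e_0(qZ)+quZd_0(qZ)-qe_0(Z)-uZd_0(Z)$. This vanishes if and only if
\begin{equation}\label{eq:key}
\frac{\hat R(qZ)}{1-qsZ^2}-\frac{q\hat R(Z)}{1-sZ^2}-\frac{(1-q)uZ\hat F(Z)}{(1-sZ^2)(1-qsZ^2)}=(1-q)(a^2-uZ).
\end{equation}
By \eqref{eq:refl},
\begin{equation}\label{eq:refl2}
\hat R(Z)=-\frac{us}{q}\,Z^3\,\hat F\big(1/(sZ)\big).
\end{equation}
So $q\hat R(Z)=-uZ\hat F(Z)$ when $sZ^2=1$, and $\hat R(qZ)=-quZ\hat F(Z)$ when $qsZ^2=1$. Hence the left side of \eqref{eq:key} has no poles. The cubic $\hat R$ has constant term $a^2$ and leading coefficient $-us/q$. The left side is therefore $(1-q)a^2$ at $Z=0$ and $-(1-q)uZ+O(1)$ at infinity. This proves \eqref{eq:key}.

By \eqref{eq:refl2}, the substitution $Z\mapsto1/(sZ)$ exchanges $\hat A$ with $-vZ\hat C$, and $\hat C$ with $-uZ\hat A$. It also exchanges $\tau$ with $\tau^{-1}$, so it commutes with $\bd$ and $\be$. Thus the coefficient of $\tau^{-1}$ vanishes too. Finally $\bd1=1/a$ and $\be1=a$, so the coefficient of $\tau^0$ is $1-q$. The claim follows.

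Regard $\bd$ and $\be$ as $\mathbb Z\times\mathbb Z$ matrices whose $(n,n+i)$ entry is the coefficient of $\tau^i$ at $Z=q^n$. Let $\bd_+$ and $\be_+$ be their restrictions to indices $n\ge0$. Restriction removes from $\bd\be-q\be\bd$ only the term
\[
\bd_{0,-1}\be_{-1,0}-q\,\be_{0,-1}\bd_{-1,0}=(s/q-q)\hat A(1/q)\hat C(1)/a^2=-(1-q)^2\kappa
\]
of the $(0,0)$ entry. Therefore
\[
\bd_+\be_+-q\be_+\bd_+=1-q+(1-q)^2\kappa\,|0\rangle\langle0| .
\]
Reading off row $0$ and column $0$ gives $\langle0|(\be_++u\bd_+)=\zeta\langle0|$ and $(\bd_++qv\be_+)|0\rangle=\zeta'|0\rangle$. So $D=(1+\bd_+)/(1-q)$ and $E=(1+\be_+)/(1-q)$ satisfy \eqref{eq:ansatz}.

Row $n$ of $\bd_++\be_+$ has entries $C_n/a$, $b_n$, $A_n/a$. Thus $\LL(x^N)=\langle0|(\bd_++\be_+)^N|0\rangle$, which gives the formula for $\mu_N$.
\end{proof}

\begin{rem}
The moments of Model~II reduce to those of Model~I. Let $\LL^{\mathrm{II}}$ be its functional. By the even-odd construction \cite[Lemma~3.5]{KS}, $f\mapsto\LL^{\mathrm{II}}((1+a^2-ax)f)/A_0$ is the functional obtained by replacing $A_n+C_n$ and $A_{n-1}C_n$ with $A_n+C_{n+1}$ and $A_nC_n$. The substitution $a\mapsto aq$ turns $A_n$ into $q\varphi_1(2n+2)$ and $C_n$ into $q\rho_1(2n+1)$. So by Lemma~\ref{lem:local} with $h=1$, this functional is $\LL$ with $a$ replaced by $aq$.
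\end{rem}

\section{Tableaux of staircase shape}

In this section we turn Theorem~\ref{thm:ansatz} into a finite sum over tableaux. Put
\[
\Delta_h=\alpha\beta-q^{h-1}\gamma\delta .
\]
Words are now words in the letters $D$ and $E$, and $|w|_D$ and $|w|_E$ count these letters. The \emph{staircase} of size $N$ consists of the cells $(i,j)$ with $1\le i\le j\le N$, where $i$ is the row, counted from the top.

\begin{defn}
Let $w$ be a word of length $N$, with its $j$th letter written above column $j$. A \emph{shaded tableau of type $w$} is a partial filling of the staircase, with symbols $\leftarrow,\rightarrow$ in diagonal cells and symbols $D,E,K$ in the other cells. A symbol $K$ in cell $(i,j)$ \emph{shades} all cells $(i',j')$ with $i<i'\le j\le j'$. We require that shaded cells are empty, and that every row with an unshaded cell contains exactly one symbol. Let $\TT(w)$ be the set of shaded tableaux of type $w$.
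\end{defn}

The unshaded cells of a row form an initial segment, whose size we call the \emph{length} of the row. The \emph{state} of an unshaded cell is the nearest symbol strictly above it, the letters of $w$ included. It is always $D$ or $E$.

Suppose that a row has length $h\ge1$ and that its states spell $Lw'$, where $L$ is a letter. Put $e=|w'|_E$. The weight of the row is the monomial in the table below, divided by $\Delta_h$, and multiplied by $\kappa$ if the symbol of the row is $K$.
\[
\begin{array}{l|cc}
\text{symbol of the row}&L=D&L=E\\ \hline
\leftarrow&\delta q^{h-1}&\beta\\
\rightarrow&\alpha q^{e}&\gamma q^{e}\\
\text{in the cell of the displayed $E$ of }w'=w_1Ew_2&\alpha\beta q^{|w_1|_E}&\beta\gamma q^{|w_1|_E}\\
\text{in the cell of the displayed $D$ of }w'=w_1Dw_2&\alpha\delta q^{e+|w_2|_D}&\gamma\delta q^{e+|w_2|_D}
\end{array}
\]
The weight $\wt(T)$ is the product of the weights of the rows of positive length.

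\begin{exam}
The shaded tableau
\[
\begin{array}{cccc}
D&D&E&E\\ \hline
\cdot&\cdot&K&\cdot\\
&\rightarrow&\blacksquare&\blacksquare\\
&&\blacksquare&\blacksquare\\
&&&\leftarrow
\end{array}
\]
has rows of lengths $4,1,0,1$ and weight $\kappa\alpha^2\beta^2/(\Delta_1^2\Delta_4)$.
\end{exam}

\begin{thm}\label{thm:tab}
The moments of the associated Askey--Wilson polynomials are
\[
\mu_N=\sum_{w\in\{D,E\}^N}\ \sum_{T\in\TT(w)}\wt(T).
\]
In particular, $\mu_N$ is a power series in $\alpha^{-1},\beta^{-1},\gamma,\delta,\kappa,q$ with nonnegative integer coefficients.
\end{thm}

There are $4^NN!$ shaded tableaux of size $N$ with no $K$. This is also the number of staircase tableaux of Corteel and Williams~\cite{CW}, although the filling rules differ.

Theorem~\ref{thm:tab} follows from Theorem~\ref{thm:ansatz} by applying the next proposition to $f(w)=\langle0|w|0\rangle$. For $\kappa=0$, computing such a function by a recursion with denominators $\Delta_h$ is a known technique; see~\cite{BS}.

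\begin{prop}\label{prop:unique}
Suppose that all $\Delta_h$ are nonzero. Let $f$ be a function on words with $f(\varnothing)=1$ and
\begin{gather}
f(w_1DEw_2)=qf(w_1EDw_2)+f(w_1Dw_2)+f(w_1Ew_2)+\kappa f(w_1)f(w_2),\label{eq:bulk}\\
\alpha f(Ew)=\gamma f(Dw)+f(w),\qquad \beta f(wD)=\delta f(wE)+f(w).\label{eq:bdry}
\end{gather}
Then $f(w)=\sum_{T\in\TT(w)}\wt(T)$ for every word $w$.
\end{prop}

\begin{proof}
Let $\Phi(w_1,w_2)$ be the sum of the last three terms of \eqref{eq:bulk}. Take a word $w$ of length $h-1$ with $|w|_E=e$, and put
\[
\Sigma_E=\sum_{w=w_1Ew_2}q^{|w_1|_E}\Phi(w_1,w_2),\qquad
\Sigma_D=\sum_{w=w_1Dw_2}q^{|w_2|_D}\Phi(w_1,w_2).
\]
Moving a letter across $w$ by \eqref{eq:bulk} gives
\[
f(Dw)=q^ef(wD)+\Sigma_E,\qquad f(wE)=q^{h-1-e}f(Ew)+\Sigma_D .
\]
We eliminate $f(wD)$ and $f(wE)$ from these two equations and \eqref{eq:bdry}, and solve:
\begin{equation}\label{eq:peel}
\begin{aligned}
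\Delta_hf(Dw)&=(\delta q^{h-1}+\alpha q^e)f(w)+\alpha\beta\,\Sigma_E+\alpha\delta q^e\,\Sigma_D,\\
\Delta_hf(Ew)&=(\beta+\gamma q^e)f(w)+\beta\gamma\,\Sigma_E+\gamma\delta q^e\,\Sigma_D .
\end{aligned}
\end{equation}

Now delete the first row of a shaded tableau of type $Lw$. If its symbol is an arrow, we are left with an arbitrary shaded tableau of type $w$. Otherwise its symbol lies under a letter that splits $w$ into $w_1$ and $w_2$. If the symbol is $D$ or $E$, we are left with an arbitrary shaded tableau of type $w_1Dw_2$ or $w_1Ew_2$. If it is $K$, the cells that it does not shade form two staircases, which carry independent shaded tableaux of types $w_1$ and $w_2$. So the tableau sums also satisfy \eqref{eq:peel}, and the result follows by induction on $h$.
\end{proof}

When $\kappa=0$, the product $\Delta_1\cdots\Delta_N$ clears the denominator of $\mu_N$. The next theorem shows that this fails for the associated moments as soon as $N\ge4$, so the denominators in the row weights cannot be replaced by that normalization. Exponents of a similar form occur in Kishore's theorem on Bessel functions; see \cite[Section~8]{KSL}.

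\begin{thm}\label{thm:den}
As a rational function of $\alpha,\beta,\gamma,\delta,\kappa,q$ in lowest terms, $\mu_N$ has denominator
\[
\prod_{h=1}^N\big(\alpha\beta-q^{h-1}\gamma\delta\big)^{\lfloor (N+2)/(h+2)\rfloor}.
\]
\end{thm}

\begin{proof}
The $\Delta_h$ are distinct irreducible polynomials. Fix $h\ge1$ and let $m=\lfloor(N+2)/(h+2)\rfloor$.

A shaded tableau of size $N$ has at most $m$ rows of length $h$. This is clear for $N\le h$. For $N>h$ it follows by induction, since deleting the first row leaves one tableau of size $N-1$, or two of sizes $N_1$ and $N_2$ with $(N_1+2)+(N_2+2)=N+2$. Hence the stated product is a multiple of the denominator.

Now let $h\le N$. Choose positive $\alpha,\beta,\gamma,\delta$ and $0<q<1$ with $\Delta_h=0$. Then $\Delta_l=\alpha\beta(1-q^{l-h})$ is negative for $l<h$ and positive for $l>h$. It suffices to show that the coefficient of $\kappa^{m-1}$ in $\Delta_h^m\mu_N$ is nonzero at this point.

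The tableaux that contribute have exactly $m$ rows of length $h$ and exactly $m-1$ symbols $K$. Such tableaux exist: use arrows to reduce the size to $m(h+2)-2$, split off a staircase of size $h$ with a $K$ a total of $m-1$ times, and finish with arrows.

Repeated deletion of first rows arranges the rows of positive length in a rooted tree. Lengths decrease strictly away from the root, and only a row containing $K$ can have two children. In a contributing tableau, none of the $m$ rows of length $h$ descends from another. Separating them requires $m-1$ branchings, and these use all the symbols $K$. So the descendants of each of these rows form a chain with lengths $h-1,\dots,1$. Every remaining row is an ancestor of one of them and has length greater than $h$. Thus exactly $m(h-1)$ rows have a negative denominator. All contributions have the sign $(-1)^{m(h-1)}$, and they cannot cancel.
\end{proof}

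We close this section by recovering \cite[Theorem~4.1]{KS}, refined by shape. We use the alternative representation of a permutation tableau. It is a Ferrers diagram, with empty rows allowed, containing up arrows and left arrows. Each column has exactly one up arrow, and no arrow points at another. Let $\operatorname{urr}$ count the rows with no left arrow. Let $\operatorname{urc}$ count the up arrows with no arrow strictly northwest of them \cite[Lemma~4.2]{KS}. To get the \emph{type}, read the southeast border from the top, omit its first step, and write $D$ for a row and $E$ for a column.

\begin{cor}
Let $q=1$, $\gamma=\delta=0$, $\alpha=1/Y$, $\beta=1/X$ and $\kappa=X(Y-1)$. Then $\sum_{T\in\TT(w)}\wt(T)$ equals the sum $\Psi(w)$ of $X^{\operatorname{urr}-1}Y^{\operatorname{urc}}$ over the permutation tableaux of type $w$. Summing over all $w$ of length $N$ gives the $N$th associated Laguerre moment, for $b_n=2n+X+Y$ and $\lambda_n=(n+X)(n+Y-1)$.
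\end{cor}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:unique} for $\Psi$. Deleting a rightmost column of height one, or an empty bottom row, gives $\Psi(Ew)=Y\Psi(w)$ and $\Psi(wD)=X\Psi(w)$.

A factorization $w_1DEw_2$ marks a corner cell. This cell is empty, or holds a left arrow, or holds an up arrow. We delete the cell, its row, or its column, respectively. This gives $\Psi(w_1EDw_2)+\Psi(w_1Ew_2)+\Psi(w_1Dw_2)$, except that an up arrow with no arrow strictly northwest of it should have weight $Y$ instead of $1$. In that case the rest of the tableau is an arbitrary pair of permutation tableaux of types $w_1$ and $w_2$, the row of the corner being the top row of the second. Both statistics add over the pair. So the correction is $(Y-1)X\Psi(w_1)\Psi(w_2)$, which proves \eqref{eq:bulk}.

The bidiagonal matrices with $D_{n,n}=n+X$, $D_{n,n+1}=n+1+X$ and $E_{n,n}=E_{n+1,n}=n+Y$ satisfy \eqref{eq:ansatz} for these parameters. Their sum is a Jacobi matrix for the stated $b_n$ and $\lambda_n$. Applying Proposition~\ref{prop:unique} to them gives the last assertion.
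\end{proof}

\section{A recurrence for the generalized moments}

The generalized moments of Model~I in the Askey--Wilson bases are $\theta_k(\xi)=\LL\big((\xi z,\xi/z;q)_k\big)$. The following is the Askey--Wilson analogue of the recurrence \cite[(5.2)]{KS}. The base point $\xi$ moves with the index of summation.

\begin{thm}\label{thm:rec}
For every $m\ge0$,
\[
\sum_{j=0}^m\frac{(t,abt/q,act/q,adt/q;q)_j}{(q,abcdt^2/q^2;q)_j}\,q^j\,\theta_{m-j}(atq^j)
=\frac{(qt,abt,act,adt;q)_m}{(q,abcdt^2;q)_m}.
\]
These equations determine $\LL$.
\end{thm}

\begin{proof}
Put $\chi(Z)=aZ+1/(aZ)$, $S_{-1}=0$, and
\[
S_l(Z)=(-aZ)^{-l}q^{-\binom l2}\frac{(qZ,abZ,acZ,adZ;q)_l}{(q,abcdZ^2;q)_l}\qquad(l\ge0).
\]
For $t=1$ we have the classical expansion
\begin{equation}\label{eq:mixed}
\prod_{i=0}^{m-1}(x-\chi(q^i))=\sum_{r=0}^mS_{m-r}(q^r)P_r(x).
\end{equation}
It is obtained from the case $t=1$ of Theorem~\ref{thm:double}, where only $j=0$ survives, by inversion with the $q$-Chu--Vandermonde sum.

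Write $b_n=b(tq^n)$ and $\lambda_n=\lambda(tq^n)$, where the rational functions $b(Z)$ and $\lambda(Z)$ do not depend on $t$. Multiply \eqref{eq:mixed} by $x-\chi(q^m)$ and compare coefficients of $P_r$. For each $l\ge1$ this gives
\begin{equation}\label{eq:Srec}
S_l(Z)=S_l(Z/q)+\big(b(Z)-\chi(q^{l-1}Z)\big)S_{l-1}(Z)+\lambda(qZ)S_{l-2}(qZ)
\end{equation}
at $Z=q,q^2,\dots$, and hence identically in $Z$.

For general $t$, let $g_m=\sum_{r=0}^mS_{m-r}(tq^r)P_r(x)$. By \eqref{eq:Srec} at $Z=tq^r$, we have $g_{m+1}=(x-\chi(tq^m))g_m+S_{m+1}(t/q)$. Since $g_0=1$,
\begin{equation}\label{eq:g}
g_m=\sum_{j=0}^mS_j(t/q)\prod_{i=j}^{m-1}(x-\chi(tq^i)).
\end{equation}
The product equals $(-at)^{j-m}q^{\binom j2-\binom m2}(atq^jz,atq^j/z;q)_{m-j}$. Applying $\LL$ and using $\LL(g_m)=S_m(t)$ gives the recurrence. It determines $\LL$ because $g_m$ has degree $m$.
\end{proof}

Solving the definition of $g_m$ for $P_n$ and inserting \eqref{eq:g} gives a second double sum, due to Rahman~\cite{Rahman}. Conversely, Theorem~\ref{thm:rec} can be deduced from his formula by inversion.

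\section{Remarks}\label{sec:remarks}

Kim and Stanton expected the moments of the associated Jacobi polynomials to be harder to describe than those of the Laguerre case. They are a limit of Theorem~\ref{thm:tab}. Take $u_1=q^{x_1}$, $u_4=q^{x_2}$, $u_2=u_3=-q^{S/2}$, $s=q^S$ and $a=-q^{(x_1+x_2-S-1)/2}$, and let $q\to1$. Then $(2+x)/4$ becomes the Jacobi variable for \eqref{eq:jac}. The ratios $\gamma/\alpha$ and $\delta/\beta$ tend to $1$, while $1/\alpha$, $1/\beta$ and $(1-q)\kappa$ have finite limits. By \eqref{eq:peel}, the limit of $(1-q)^Nf(w)$ depends only on the length $N$ of $w$. The Jacobi moments $m_N$ therefore satisfy the Riccati type recurrence
\[
(S+N)\,m_N=\big((S+1)(A_0+C_0)+N-1\big)m_{N-1}+(S-2)A_{-1}C_0\sum_{i+j=N-2}m_im_j ,
\]
with $A_n$ and $C_n$ as in \eqref{eq:jac}. In this limit the tableaux collapse to the trees in the proof of Theorem~\ref{thm:den}.

For $\kappa=0$, Cho, Kim and Kim~\cite{CKK} proved that the coefficients of the polynomials have, up to sign, positive numerators in the ASEP parameters. This does not extend to the associated case, whichever sign is given to $\kappa$. To see this, let $\bar\gamma=\gamma/\alpha$ and $\bar\delta=\delta/\beta$. The matrices of Theorem~\ref{thm:ansatz} satisfy $E_{n,n+1}=\bar\gamma q^nD_{n,n+1}$ and $D_{n+1,n}=\bar\delta q^nE_{n+1,n}$. Write $D_n$ and $E_n$ for their diagonal entries, and put $\ell_n=D_{n-1,n}E_{n,n-1}$ and $\ell_0=0$. Then \eqref{eq:ansatz} gives $D_0=(\alpha+\delta)/\Delta_1$, $E_0=(\beta+\gamma)/\Delta_1$, and
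\begin{align*}
E_{n+1}-\bar\gamma q^{n+1}D_{n+1}&=qE_n-\bar\gamma q^nD_n+1+\bar\gamma q^n,\\
D_{n+1}-\bar\delta q^{n+1}E_{n+1}&=qD_n-\bar\delta q^nE_n+1+\bar\delta q^n,\\
(1-\bar\gamma\bar\delta q^{2n+1})\ell_{n+1}-(q-\bar\gamma\bar\delta q^{2n-2})\ell_n&=D_n+E_n-(1-q)D_nE_n+\kappa\,\delta_{n,0}.
\end{align*}
So the diagonal of $D+E$ does not involve $\kappa$, and the products $(1+\bar\gamma q^{n-1})(1+\bar\delta q^{n-1})\ell_n$ of its off-diagonal entries are affine in $\kappa$. At $q=0$ we get $D_2+E_2=2$, $\partial_\kappa\ell_1=1$ and $\partial_\kappa\ell_2=-\bar\gamma\bar\delta$. The constant term of the cubic polynomial is, up to sign, the leading $3\times3$ minor of $D+E$. At $q=0$ the coefficient of $\kappa$ in this minor is
\[
\bar\gamma\bar\delta\,\frac{\alpha+\beta+\gamma+\delta}{\alpha\beta-\gamma\delta}-2(1+\bar\gamma)(1+\bar\delta).
\]
Its expansion in $\gamma$ and $\delta$ has terms of both signs. Since each $1/\Delta_h$ has a positive expansion, no numerator over a product of the $\Delta_h$ has coefficients of one sign.

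A $q$-analogue of the permutation tableau formula, due to Corteel and Josuat-Verg\`es, is reported in \cite[Section~6]{KS}. We have not seen it, and it may overlap with the case $\gamma=\delta=0$ of Theorem~\ref{thm:tab}.

Three questions remain open. Our proof of Theorem~\ref{thm:main} uses the identity \eqref{eq:loc2}, and we have no bijective proof. We have no analogue for $\kappa\ne0$ of the tableau formula of~\cite{CMW} for mixed moments. Finally, we do not know whether the weights $\langle0|w|0\rangle$ are stationary for a natural Markov chain when $\kappa\ne0$.

\end{document}
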